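\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\newcommand{\st}{\mathbf{s}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\boxit}[1]{\par\vspace{.3cm}\noindent\fbox{\parbox{0.96\textwidth}{#1}}\par\vspace{.3cm}}

\title{\bf On the existence threshold for approximate pure Nash equilibria in weighted network design games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider network design games in which $n$ players, with weights in $[1,\omega]$, split the cost of every edge in proportion to their weights. We ask for the smallest $\alpha$ for which an $\alpha$-approximate pure Nash equilibrium is guaranteed to exist. In 2006, Chen and Roughgarden placed this threshold between $\Omega(\log\omega/\log\log\omega)$ and $O(\log\omega)$.

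We close the gap and show that the threshold is $(1+o(1))\ln\kappa/\ln\ln\kappa$, where $\kappa=\min\{n,\omega\}$. First, we prove that every game admits an $(a+4)$-approximate potential function, where $a^a=\kappa$. In particular, improvement moves always lead to an $O(\log n/\log\log n)$-approximate equilibrium, whatever the weights are. Second, we construct directed acyclic networks that match this guarantee, including the leading constant. Finally, we show that some $(1+o(1))\ln\omega/\ln\ln\omega$-approximate equilibrium costs at most $1+\ln W$ times the optimum, where $W$ is the total weight.
\end{abstract}

\section{Introduction}\label{sec:intro}

When selfish users build a network together, the natural stable outcomes are the pure Nash equilibria, in which nobody can pay less by changing her own route. If the cost of every edge is divided equally among its users, such an outcome always exists. Users are rarely equal, though. Once each of them is charged in proportion to her demand, three users suffice to destroy all pure equilibria.

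Stability can be recovered by assuming that a user changes her route only when this reduces her payment by more than some factor $\alpha$. The stable outcomes are then the $\alpha$-approximate pure Nash equilibria. The least factor that guarantees their existence measures how unstable proportional sharing can be.

In this work we determine this factor up to lower-order terms, as a function of both the spread of the weights and the number of players. The remainder of this section defines the games and the problems, reviews what is known about them, and describes our results.
\bigskip

\noindent{\bf Weighted cost sharing games.}
In a network design game, each player selects a path between her two terminals, and each selected edge is paid for by the players who use it. Our positive results make no use of the graph, so we define the games for arbitrary sets of resources.

\boxit{
A {\sc weighted cost sharing game} has a set of \emph{players} $N=\{1,\dots,n\}$ and a finite set of \emph{resources} $E$. Resource $e$ has a \emph{cost} $c_e\geq 0$. Player $i$ has a \emph{weight} $w_i>0$ and a non-empty set of \emph{strategies} $S_i\subseteq 2^E$. We scale the weights so that the smallest is $1$, and denote the largest by $\omega$. For $P\subseteq N$ we write $w(P)=\sum_{j\in P}w_j$, and we set $W=w(N)$.

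A \emph{state} $\st$ specifies a strategy $\st(i)\in S_i$ for every player $i$. The set of users of $e$ in $\st$ is $L_e(\st)=\{j\in N: e\in\st(j)\}$, and $w(L_e(\st))$ is the \emph{load} of $e$. Player $i$ pays
\[
\cost_i(\st)=\sum_{e\in\st(i)}c_e\,\frac{w_i}{w(L_e(\st))}.
\]
The game is a {\sc weighted network design game} if $E$ is the edge set of a directed or undirected graph and every $S_i$ consists of all paths from a source to a sink of player $i$.
}

\noindent{\bf Equilibria, potential functions, and the price of stability.}
Let $\alpha\geq1$. Suppose that the states $\st$ and $\st'$ differ only in the strategy of player $i$. The transition from $\st$ to $\st'$ is an \emph{$\alpha$-improvement move} if $\alpha\,\cost_i(\st')<\cost_i(\st)$. A state that allows no such move is an \emph{$\alpha$-approximate pure Nash equilibrium}, or an \emph{$\alpha$-equilibrium} for short. An \emph{$\alpha$-approximate potential function} is a real function of the state that drops strictly in every $\alpha$-improvement move. There are finitely many states, so such a function forces every maximal sequence of $\alpha$-improvement moves to end at an $\alpha$-equilibrium.

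The \emph{social cost} $C(\st)=\sum_{i\in N}\cost_i(\st)$ equals the total cost of the resources used in $\st$. For a game that has an $\alpha$-equilibrium, the \emph{$\alpha$-approximate price of stability} $\PoS_\alpha$ is the least $\beta\geq1$ such that some $\alpha$-equilibrium has social cost at most $\beta\min_{\st}C(\st)$.
\bigskip

\noindent{\bf Problem statements.}
We study the following two problems.

\boxit{
\begin{enumerate}[(I)]
\item {\sc The existence threshold.} Determine $\tau(n,\omega)$, the infimum of all $\alpha\geq1$ such that every game with at most $n$ players and weights in $[1,\omega]$ has an $\alpha$-equilibrium. Decide also whether improvement moves converge near this threshold.\label{prob:1}
\item {\sc The cost of stability near the threshold.} Bound $\PoS_\alpha$ for values of $\alpha$ as small as the threshold in terms of $\omega$.\label{prob:2}
\end{enumerate}
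}

\noindent{\bf Related work.}
Network design games with equal cost shares were introduced by Anshelevich et al.~\cite{ADK+08}. They have pure Nash equilibria by Rosenthal's theorem~\cite{R73}, and their price of stability is at most $H_n=\sum_{j=1}^n 1/j$, which is tight in directed graphs~\cite{ADK+08}. For undirected graphs, Mamageishvili~\cite{M26} has recently improved this to $O((\log\log n)^2)$.

The work closest to ours is that of Chen and Roughgarden~\cite{CR09} on the weighted game. They gave a three-player instance with no pure Nash equilibrium. They also proved that $O(\log\omega)$-equilibria always exist, and constructed networks with no $o(\log\omega/\log\log\omega)$-equilibria. For $\alpha=\Omega(\log\omega)$, they showed that the price of stability of $O(\alpha)$-equilibria is $O((\log W)/\alpha)$. Giannakopoulos and Po\c{c}as~\cite{GP23} sharpened this trade-off. For every $\lambda\geq1$, they obtain a $(\Theta(\ln\omega)+\lambda)$-equilibrium whose cost is at most $1+(\ln W)/\lambda$ times the optimum.

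To the best of our knowledge, the gap between $\log\omega/\log\log\omega$ and $\log\omega$ has remained open. We also know of no earlier weight-independent guarantee better than the factor $n$, which one gets by letting the players choose one after another from the heaviest to the lightest. Exact equilibria can be restored by using the Shapley value in place of proportional shares~\cite{KR15}, but this changes the game.

Approximate potentials have been studied mostly for increasing latencies~\cite{HKS14,CGGS19,CF21}. In that setting, the threshold for $n$ players and arbitrary latencies lies between $\Omega(n/\log n)$ and $n$~\cite{CGGPW23}. Our starting point is the paper of Caragiannis and Fanelli~\cite{CF21}, who obtain $d$-approximate potentials for polynomial latencies of degree $d$. Their tool is a local test. On a single resource, one compares the marginal contribution of a player to the potential with her weighted cost; if the ratio always lies in $[\lambda,\upsilon]$, the function is a $(\upsilon/\lambda)$-approximate potential. They then tune a simple parametrized family of functions so as to make this interval narrow. Related tests are used in~\cite{CR09,CGGS19,GP23}.
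\bigskip

\noindent{\bf Our contribution.}
For $x\geq1$, let $A(x)$ be the unique $a\geq 1$ with $a^a=x$. Thus $A(x)=(1+o(1))\ln x/\ln\ln x$ as $x\to\infty$.

Concerning problem (\ref{prob:1}), we show in Theorem~\ref{thm:approx} that every game admits both an $(A(\omega)+1)$-approximate potential function and an $(A(n)+4)$-approximate potential function. The first improves on the $O(\log\omega)$ bounds of~\cite{CR09,GP23}. The second improves exponentially on the factor $n$ and holds for all weights. Up to a factor of $2$, the guarantees extend to arbitrary concave resource costs (Corollary~\ref{cor:concave}).

We follow the method of~\cite{CF21}, with two additions. As it stands, the local test cannot certify a factor below $\Omega(\log\omega)$ in our games. We therefore allow each player her own interval, in the spirit of the weighted potentials of Monderer and Shapley~\cite{MS96}, and place the interval of player $i$ at $w_i^{1/a}$. This suffices for the bound in terms of $\omega$. For the bound in terms of $n$, we also replace the load of a resource by an implicitly defined \emph{effective load}, in which very light users are discounted.

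Theorem~\ref{thm:lower} provides directed acyclic networks for which neither guarantee can be improved by any constant factor. The two theorems together settle problem (\ref{prob:1}) asymptotically (Corollary~\ref{cor:threshold}):
\[
\tau(n,\omega)=(1+o(1))\,\frac{\ln\kappa}{\ln\ln\kappa}\qquad\text{as }\kappa=\min\{n,\omega\}\to\infty .
\]
So, in the worst case and up to lower-order terms, convergence of all improvement sequences requires no larger factor than the mere existence of an equilibrium.

Concerning problem (\ref{prob:2}), Theorem~\ref{thm:pos} shows that $\PoS_{a+1}\leq\omega^{1/a}\big(1+\frac1a\ln\frac W\omega\big)$ for every $a\geq A(\omega)$. At $a=A(\omega)$ this is at most $1+\ln W$, a guarantee that was known only for $\Theta(\log\omega)$-equilibria.
\bigskip

\noindent{\bf Roadmap.}
Section~\ref{sec:approx} contains the local test and the two potential functions. The matching lower bound is in Section~\ref{sec:lower}, and the price of stability is treated in Section~\ref{sec:pos}. Section~\ref{sec:conclusion} lists the questions that remain open.

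\section{Approximate potential functions}\label{sec:approx}

The goal of this section is Theorem~\ref{thm:approx}. We begin with the tool used to prove it, which is the local test of \cite[Lemma~1]{CF21} with a separate multiplier for every player. The section ends with an extension to concave costs.

\begin{lemma}\label{lem:local}
Let $\alpha\geq1$, let $g_1,\dots,g_n>0$, and let $\Gamma:2^N\to\mathbb{R}$ satisfy
\begin{equation}\label{eq:local}
g_i\,\frac{w_i}{w(P)}\;\leq\;\Gamma(P)-\Gamma(P\setminus\{i\})\;\leq\;\alpha\,g_i\,\frac{w_i}{w(P)}
\end{equation}
for all $P\subseteq N$ and $i\in P$. Then $\Phi(\st)=\sum_{e\in E}c_e\Gamma(L_e(\st))$ is an $\alpha$-approximate potential function.
\end{lemma}

\begin{proof}
Suppose that player $i$ moves from $\st$ to $\st'$. Let $X$ be her payment in $\st$ for the resources she leaves, and let $X'$ be her payment in $\st'$ for the resources she joins. The resources she keeps have the same users in both states, so she pays the same amount $Y\geq0$ for them.

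Only the resources she joins or leaves affect $\Phi$. We apply the right inequality of \eqref{eq:local} with $P=L_e(\st')$ to those she joins, and the left one with $P=L_e(\st)$ to those she leaves. This gives
\[
\Phi(\st')-\Phi(\st)\leq g_i(\alpha X'-X)\leq g_i\big(\alpha(X'+Y)-(X+Y)\big)=g_i\big(\alpha\,\cost_i(\st')-\cost_i(\st)\big).
\]
The last expression is negative for an $\alpha$-improvement move.
\end{proof}

Unequal multipliers are necessary. Take the weights $1,2,4,\dots,2^{n-1}$ and suppose that \eqref{eq:local} holds with all $g_i=1$. Inserting the players in increasing order of weight shows that $\Gamma(N)-\Gamma(\emptyset)>n/2$. Inserting them in decreasing order shows that $\Gamma(N)-\Gamma(\emptyset)<2\alpha$. Hence $\alpha>n/4>(\log_2\omega)/4$.

We now define our two families of candidate potentials.

\boxit{
\begin{definition}\label{def:pot}
Let $a\geq1$.
\begin{enumerate}[(a)]
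\item Let $F(z)=a z^{1/a}$ for $0\leq z\leq\omega$ and $F(z)=\omega^{1/a}\big(a+\ln(z/\omega)\big)$ for $z>\omega$. We set
\[
\Phi_a(\st)=\sum_{e\in E}c_e\,F\big(w(L_e(\st))\big).
\]
\item Let $\theta(y)=\min\{y,\,a y^{1+1/a}\}$ for $y\geq0$. The \emph{effective load} $Z(P)$ of a non-empty set of players $P$ is the unique $z>0$ with
\[
\sum_{j\in P}\theta(w_j/z)=1,
\]
and $Z(\emptyset)=0$. We set
\[
\Psi_a(\st)=(a+1)\sum_{e\in E}c_e\,Z(L_e(\st))^{1/a}.
\]
\end{enumerate}
\end{definition}
}

The effective load is well defined because $\theta$ is continuous and increases strictly from $0$ to $\infty$. It has the form of the Luxemburg norm of an Orlicz space, although $\theta$ need not be convex.

Both functions modify the $(1/a)$-th power of the load $z$. For this power, the marginal contribution of a light player $i$ is about $z^{1/a}$ times her share $w_i/z$. This exceeds the target $w_i^{1/a}$ by the factor $(z/w_i)^{1/a}$, which we want to cap at $a$. The function $\Phi_a$ does so by becoming logarithmic. The function $\Psi_a$ does so by discounting the players with $w_i<z/a^a$; if there are at most $a^a$ players, this hardly changes the load.

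\begin{theorem}\label{thm:approx}
Let $a\geq1$.
\begin{enumerate}[(a)]
\item If $\omega\leq a^a$, then $\Phi_a$ is an $(a+1)$-approximate potential function.
\item If $n\leq a^a$, then $\Psi_a$ is an $(a+4)$-approximate potential function.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we verify \eqref{eq:local} with $g_i=w_i^{1/a}$. For part (a) we take $\Gamma(P)=F(w(P))$. Condition \eqref{eq:local} is then the next lemma with $w=w_i$ and $x=w(P\setminus\{i\})$.

\begin{lemma}\label{lem:F}
If $\omega\leq a^a$, then for all $w\in[1,\omega]$ and $x\geq0$,
\[
w^{1/a}\;\leq\;\frac{x+w}{w}\big(F(x+w)-F(x)\big)\;\leq\;(a+1)\,w^{1/a}.
\]
\end{lemma}

\begin{proof}
For $z>0$ we have $F'(z)=\varphi(z)/z$, where $\varphi(z)=\min\{z,\omega\}^{1/a}$. The function $\varphi$ is non-decreasing and at most $\omega^{1/a}\leq a$. The derivative $F'$ is non-increasing, so $F$ is concave. Also, $\varphi(w)=w^{1/a}\geq1$ and $F(w)=a\varphi(w)$.

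Write $\Delta=F(x+w)-F(x)$ and $r=(x+w)\Delta/w$. Concavity gives $\Delta\geq wF'(x+w)$. Hence $r\geq\varphi(x+w)\geq\varphi(w)$, which is the lower bound.

For the upper bound, the case $x=0$ is immediate, since then $r=F(w)$. If $x>0$, concavity gives $\Delta\leq wF'(x)$. For $x\geq w$ we conclude that
\[
r\leq xF'(x)+wF'(x)\leq\varphi(x)+wF'(w)\leq a+\varphi(w)\leq(a+1)\varphi(w).
\]
For $0<x<w$ we use two further consequences of concavity, namely $xF'(x)\leq F(x)$ and $F(x+w)\leq F(w)+xF'(w)$. They yield
\[
r=\Delta+\frac xw\Delta\leq\Delta+F(x)=F(x+w)\leq F(w)+wF'(w)=(a+1)\varphi(w).\qedhere
\]
\end{proof}

For part (b) we take $\Gamma(P)=(a+1)Z(P)^{1/a}$. We need to know that the effective load is close to the true one, and how it reacts when a player leaves.

\begin{lemma}\label{lem:Z}
Let $P$ be a set of at most $a^a$ players and let $i\in P$. Put $Z=Z(P)$, $Z'=Z(P\setminus\{i\})$ and $u=\theta(w_i/Z)$. Then
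\begin{equation}\label{eq:Zload}
w_i\leq Z\leq w(P)\leq\Big(1+\frac1{2a}\Big)Z
\end{equation}
and
\begin{equation}\label{eq:Zdrop}
1-u\leq Z'/Z\leq(1-u)^{a/(a+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u\leq1=\theta(1)$, we have $w_i\leq Z$. Since $\theta(y)\leq y$, we have $1\leq w(P)/Z$.

Put $K=a^a$. For $y\geq1/K$ we have $\theta(y)=y$. For $y=t/K$ with $0<t<1$, the inequalities $1-t^{1/a}\leq\frac1a\ln\frac1t$ and $t\ln\frac1t\leq\frac12$ give
\[
y-\theta(y)=\frac{t\,(1-t^{1/a})}{K}\leq\frac1{2aK}.
\]
Summing over the at most $K$ values $y=w_j/Z$, we get $w(P)/Z-1\leq1/(2a)$. This proves \eqref{eq:Zload}.

If $P=\{i\}$, then $u=1$ and $Z'=0$, so \eqref{eq:Zdrop} holds. Otherwise,
\[
\sum_{j\in P\setminus\{i\}}\theta(w_j/Z)=1-u\qquad\text{and}\qquad\sum_{j\in P\setminus\{i\}}\theta(w_j/Z')=1,
\]
so the ratio $\mu=Z/Z'$ exceeds $1$. By the definition of $\theta$, we have $\mu\,\theta(y)\leq\theta(\mu y)\leq\mu^{1+1/a}\theta(y)$ for all $y\geq0$. Summing over $y=w_j/Z$ with $j\in P\setminus\{i\}$ gives $\mu(1-u)\leq1\leq\mu^{1+1/a}(1-u)$, which is \eqref{eq:Zdrop}.
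\end{proof}

Fix $P$ and $i\in P$, and keep the notation of Lemma~\ref{lem:Z}. The quantity to be bounded is
\[
\Delta=\Gamma(P)-\Gamma(P\setminus\{i\})=(a+1)Z^{1/a}\big(1-(Z'/Z)^{1/a}\big).
\]
Let $v=w_i/Z\in(0,1]$ and $\xi=\min\{v^{-1/a},a\}\in[1,a]$. Then $u=v^{1+1/a}\xi$, and therefore
\begin{equation}\label{eq:identity}
Z^{1/a}u=w_i^{1/a}\,v\,\xi\qquad\text{and}\qquad u\leq v\leq\xi^{-a}.
\end{equation}

By \eqref{eq:Zdrop} and Bernoulli's inequality, $(Z'/Z)^{1/a}\leq(1-u)^{1/(a+1)}\leq1-\frac u{a+1}$. Using \eqref{eq:identity} and $Z\leq w(P)$, we obtain
\[
\Delta\geq Z^{1/a}u\geq w_i^{1/a}\,v\geq w_i^{1/a}\,\frac{w_i}{w(P)}.
\]
This is the left inequality of \eqref{eq:local}.

For the right inequality, \eqref{eq:Zdrop} gives
\[
(Z'/Z)^{1/a}\geq(1-u)^{1/a}\geq(1-u)\Big(1+\frac{a-1}{a}u\Big)=1-\frac ua\big(1+(a-1)u\big).
\]
The middle step is trivial for $u=1$. For $u<1$ it is Bernoulli's inequality for $(1-u)^{-(a-1)/a}$. Together with \eqref{eq:identity}, this shows that
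\[
\Delta\leq(a+1)\,w_i^{1/a}\,v\cdot\frac{\xi+(a-1)\xi^{1-a}}{a}.
\]
The last fraction is a convex function of $\xi\in[1,a]$. It equals $1$ at $\xi=1$ and $1+(a-1)/a^a$ at $\xi=a$, so it never exceeds the latter value. By \eqref{eq:Zload}, $v\leq(1+\frac1{2a})\,w_i/w(P)$. Since $(a+1)(1+\frac1{2a})\leq a+2$, we arrive at
\[
\Delta\leq(a+2)\Big(1+\frac{a-1}{a^a}\Big)\,w_i^{1/a}\,\frac{w_i}{w(P)}.
\]
Finally, $a^a\geq1+a(a-1)$ and $a^2-3a+4>0$ imply $(a+2)(a-1)\leq2a^a$. The coefficient above is thus at most $a+4$, and part (b) follows from Lemma~\ref{lem:local}.
\end{proof}

The same functions handle economies of scale. In a game with \emph{concave costs}, resource $e$ has a non-decreasing concave function $f_e$ on $[0,\infty)$ with $f_e(0)=0$. At load $x$, a user $i$ pays $w_if_e(x)/x$ for it. We allow $f_e$ to jump at $0$, so fixed costs are a special case.

\begin{corollary}\label{cor:concave}
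Every game with concave costs admits a $2(a+4)$-approximate potential function, where $a=A(\min\{n+1,\omega\})$.
\end{corollary}

\begin{proof}
Let $x_1<\dots<x_p$ be the weights of the non-empty subsets of $N$. Interpolate $f_e$ linearly between $0,x_1,\dots,x_p$ and extend it as a constant beyond $x_p$. The result is concave and non-decreasing. Hence there are $\beta_{e,t}\geq0$ such that $f_e(x)=\sum_t\beta_{e,t}\min\{x,x_t\}$ at every possible load $x$.

We build an auxiliary game with fixed costs. Replace $e$, in every strategy, by resources $(e,1),\dots,(e,p)$ with costs $\beta_{e,t}x_t$. Add to each resource $(e,t)$ an immobile player of weight $x_t$ who uses only that resource. An original player $i$ now pays $\sum_t\beta_{e,t}x_tw_i/(x+x_t)$ in place of $w_if_e(x)/x$. Since
\[
\frac{x\,x_t}{x+x_t}\leq\min\{x,x_t\}\leq\frac{2\,x\,x_t}{x+x_t},
\]
her true payment is between once and twice her auxiliary payment. Every $2(a+4)$-improvement move is therefore an $(a+4)$-improvement move in the auxiliary game.

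The proof of Lemma~\ref{lem:local} uses \eqref{eq:local} only for the player who moves, and only for sets of users of one resource. If $\omega\leq a^a$, we use $\Phi_a$, with $\omega$ still denoting the largest original weight. Lemma~\ref{lem:F} applies because it holds for every $x\geq0$. Otherwise $n+1\leq a^a$, and we use $\Psi_a$. Here the proof of Theorem~\ref{thm:approx}(b) applies because no resource has more than $n+1$ users.
\end{proof}

\section{Games without approximate equilibria}\label{sec:lower}

In this section we show that both parts of Theorem~\ref{thm:approx} are asymptotically optimal, even if we ask only for the existence of an equilibrium.

\begin{theorem}\label{thm:lower}
For every sufficiently large integer $\alpha$, there is a weighted network design game in a directed acyclic graph that has no $\alpha$-equilibrium and satisfies
\[
\ln\max\{n,\omega\}\leq\alpha\,(\ln\alpha+3\ln\ln\alpha).
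\]
\end{theorem}

The network has two symmetric halves. A heavy player, the leader, picks a half. Lighter and lighter players are forced to follow her, until a crowd of unit-weight players lures her to the other half. This general plan comes from the non-existence examples of~\cite{CR09}; a symmetric gadget for increasing latencies appears in~\cite{CGGPW23}.

To reach the optimal constant, we arrange the followers in a tree of depth $k$. Informally, the tree amplifies the incentive created by the leader by a factor of about $k^k/k!\approx\exp(k)$, while its weights span a range of about $\exp(k\alpha)$. Passing the incentive back to the leader loses a factor of $O(\alpha\ln\alpha)$. Hence $k\approx\ln\alpha$ suffices.

\boxit{
\begin{definition}\label{def:tree}
Given an integer $\alpha\geq2$, let $k\geq2$ be the smallest integer with $k^k/k!\geq8\alpha\ln(4\alpha+2)$. Set
\[
q=1+\frac1\alpha,\qquad\rho=\frac1{\alpha(\alpha+2)},\qquad D=\alpha(\alpha+1)(\alpha+2),\qquad m=3^\alpha,
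\]
\[
J=k/\rho,\qquad\omega=2\alpha m\,D^kq^J,\qquad M=\lceil4\alpha\omega\rceil.
\]
The tree $\tree$ has the following nodes.
\begin{itemize}
\item For $0\leq h\leq k$, the \emph{inner nodes} of depth $h$ are the integer sequences $v=(i_0,\dots,i_h)$ with $J=i_0\geq i_1\geq\dots\geq i_h\geq0$. Node $v$ has \emph{label} $i_h$ and weight $w_v=2\alpha m\,D^{k-h}q^{i_h}$. For $h\geq1$, its parent is obtained by deleting the last entry. The root $r=(J)$ has weight $\omega$.
\item Every inner node of depth $k$ has $m$ children with labels $1,\dots,m$. These are the \emph{leaves}, and they have weight $1$. We number all the leaves $1,\dots,\Lambda$ in an arbitrary order.
\end{itemize}
\end{definition}
}

The game uses $M$ copies of $\tree$ in each half of the network.

\boxit{
\begin{definition}\label{def:game}
For each sign $\sigma\in\{+,-\}$, the network has the following \emph{paid arcs}. No two paid arcs share an endpoint.
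\begin{itemize}
\item A \emph{tree arc} $R^\sigma_{j,v}$ of cost $\rho^h/(\omega+j)$, for every $j\in\{1,\dots,M\}$ and every inner node $v$, where $h$ is the depth of $v$.
\item A \emph{collector} $Q^\sigma_\ell$ of cost $\rho^k/(2\alpha b)$, for every leaf $\ell$, where $b$ is the label of $\ell$.
\end{itemize}
A \emph{link} $e\to f$ is an arc of cost zero from the head of $e$ to the tail of $f$. For each $\sigma$ the links are:
\begin{enumerate}[(i)]
\item the \emph{spine} $R^\sigma_{1,r}\to R^\sigma_{2,r}\to\dots\to R^\sigma_{M,r}\to Q^{-\sigma}_1\to Q^{-\sigma}_2\to\dots\to Q^{-\sigma}_\Lambda$;
\item $R^\sigma_{j,p}\to R^\sigma_{j,v}$, for every $j$ and every inner node $v$ with parent $p$;
\item $Q^\sigma_\ell\to R^\sigma_{j,p}$, for every $j$ and every leaf $\ell$ with parent $p$.
\end{enumerate}
Every player has a private source and a private sink. Arcs of cost zero lead from her source to the tails of her \emph{first arcs}, and from the heads of her \emph{last arcs} to her sink. The players are as follows, where $j$ ranges over $\{1,\dots,M\}$.
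\begin{center}
\begin{tabular}{llll}
player & weight & first arcs & last arcs\\\hline
the \emph{leader} & $\omega$ & $R^+_{1,r},\,R^-_{1,r}$ & $Q^+_\Lambda,\,Q^-_\Lambda$\\[2pt]
an \emph{anchor} for each sign $\sigma$ & $\omega$ & $Q^\sigma_1$ & $Q^\sigma_\Lambda$\\[2pt]
$(j,v)$, for an inner node $v$ with parent $p$ & $w_v$ & $R^+_{j,p},\,R^-_{j,p}$ & $R^+_{j,v},\,R^-_{j,v}$\\[2pt]
$(j,\ell)$, for a leaf $\ell$ with parent $p$ & $1$ & $Q^+_\ell,\,Q^-_\ell$ & $R^+_{j,p},\,R^-_{j,p}$
\end{tabular}
\end{center}
The players in the last two rows are the \emph{followers}.
\end{definition}
}

All weights lie in $[1,\omega]$. The graph is acyclic, because every link goes forward if we list the root arcs by increasing $j$, then the collectors by increasing $\ell$, and then the other tree arcs by increasing depth. We describe a path by its paid arcs, and start by listing the strategies.

\begin{lemma}\label{lem:paths}
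The strategies of the players are as follows, where $p$ denotes the parent node.
\begin{enumerate}[(a)]
\item The leader has two strategies, namely the two spines.
\item The only strategy of the anchor of sign $\sigma$ is $Q^\sigma_1,\dots,Q^\sigma_\Lambda$.
\item A follower $(j,v)$ at an inner node has the two strategies $R^\sigma_{j,p},R^\sigma_{j,v}$, for $\sigma\in\{+,-\}$.
\item Every strategy of a follower $(j,\ell)$ at a leaf consists, for some $\sigma$, of $Q^\sigma_\ell$, possibly further collectors of sign $\sigma$, and $R^\sigma_{j,p}$. For both signs, the \emph{direct} path $Q^\sigma_\ell,R^\sigma_{j,p}$ is a strategy.
\end{enumerate}
\end{lemma}

\begin{proof}
The only link entering a root arc or a collector is the link from its predecessor on the spine. Tracing a path backwards from its last arc proves (a) and (b).

A tree arc of depth between $1$ and $k-1$ is entered only from the arc of its parent. Tracing backwards from such an arc meets only tree arcs of the same sign. This proves (c) when $v$ has depth less than $k$. If $v$ has depth $k$, then $p\neq r$ because $k\geq2$. The links leaving $R^\sigma_{j,p}$ then lead only to arcs of depth $k$ and sign $\sigma$, and no link leaves those. This proves (c) in the remaining case.

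Finally, a link leaving a collector leads either to the next collector of the same sign or to a tree arc of depth $k$ of the same sign. This proves (d).
\end{proof}

By Lemma~\ref{lem:paths}, all tree arcs on the path of the leader or of a follower have the same sign, which we call the \emph{sign of the player}. A leader of sign $\sigma$ uses collectors of sign $-\sigma$, whereas a follower of sign $\sigma$ uses no collector of sign $-\sigma$.

Call the player $(j,p)$ the \emph{owner} of the arcs $R^\pm_{j,p}$; for $p=r$ the owner is the leader. In both cases the owner has weight $w_p$. The users of $R^\sigma_{j,p}$ are exactly the players of sign $\sigma$ among its owner and the followers $(j,v)$ with $v$ a child of $p$.

\begin{lemma}\label{lem:follow}
In an $\alpha$-equilibrium, every follower has the same sign as the leader.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sign of the leader. Order the followers by increasing $j$, then by increasing depth, and then by decreasing label, breaking the remaining ties arbitrarily. Suppose that some follower has sign $-\sigma$, and let $(j,v)$ be the first one. Let $p$ be the parent of $v$ and let $c$ be the cost of each of the arcs $R^\pm_{j,p}$. By the choice of $(j,v)$, the owner of these arcs has sign $\sigma$. So do all followers $(j,v')$ for which $v'$ is a sibling of $v$ with a larger label.

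Assume first that $v$ is an inner node. The load of $R^{-\sigma}_{j,p}$ is less than $w_v\sum_{t\geq0}q^{-t}=(\alpha+1)w_v$, so $(j,v)$ pays more than $c/(\alpha+1)$. If she changes sign, she shares $R^\sigma_{j,p}$ with its owner, whose weight is $w_p\geq Dw_v$. She also pays at most the full cost $\rho c$ of $R^\sigma_{j,v}$. Her new payment is thus at most $c/D+\rho c$, and
\[
\alpha\Big(\frac cD+\rho c\Big)=\frac{c}{(\alpha+1)(\alpha+2)}+\frac c{\alpha+2}=\frac c{\alpha+1}.
\]
She therefore has an $\alpha$-improvement move.

Assume now that $v$ is a leaf with label $b$, so that $c=\rho^k/(\omega+j)$. The arc $R^{-\sigma}_{j,p}$ has at most $b$ users, all of weight $1$, so $(j,v)$ pays at least $c/b$. Let her switch to the direct path of sign $\sigma$. She shares $R^\sigma_{j,p}$ with its owner, whose weight is at least $2\alpha m\geq2\alpha b$, and so pays less than $c/(2\alpha b)$ for it. The collector $Q^\sigma_v$ is now used by an anchor and by the followers $(1,v),\dots,(j,v)$. Its load is at least $\omega+j$, so she pays at most
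\[
\frac{\rho^k}{2\alpha b}\cdot\frac1{\omega+j}=\frac c{2\alpha b}
\]
for it. Her new payment is less than $c/(\alpha b)$, and again she has an $\alpha$-improvement move. Both cases contradict the equilibrium condition.
\end{proof}

\begin{lemma}\label{lem:leader}
If every follower has the same sign as the leader, then the leader has an $\alpha$-improvement move.
\end{lemma}

\begin{proof}
Let $B$ be the total cost of the collectors of one sign. There are $\binom{J+k}{k}\geq J^k/k!$ inner nodes of depth $k$, and $H_m>\ln m>\alpha$. Since $J\rho=k$, the choice of $k$ gives
\begin{equation}\label{eq:gain}
B=\binom{J+k}{k}\frac{\rho^kH_m}{2\alpha}\geq\frac{k^k}{2\cdot k!}\geq4\alpha\ln(4\alpha+2).
\end{equation}

Let $\sigma$ be the common sign. The collectors of sign $-\sigma$ are used only by the leader and one anchor, so the leader pays at least $B/2$. Suppose that she switches to the other spine. Her root arcs then cost her at most
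\[
\sum_{j=1}^M\frac1{\omega+j}\leq\ln\Big(1+\frac M\omega\Big)\leq\ln(4\alpha+2)\leq\frac B{4\alpha},
\]
where the last step is \eqref{eq:gain}. Each collector $Q^\sigma_\ell$ already carries the $M\geq4\alpha\omega$ followers $(1,\ell),\dots,(M,\ell)$. Her shares of the collectors therefore add up to less than $B/(4\alpha)$. Her new payment is less than $B/(2\alpha)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:follow} and~\ref{lem:leader}, the game of Definition~\ref{def:game} has no $\alpha$-equilibrium. It remains to estimate its parameters.

Stirling's bound gives $t^t/t!\geq\exp(t-1)/\sqrt t$ for every integer $t\geq1$. For $t=\lceil\ln\alpha+2\ln\ln\alpha\rceil$ the right-hand side is $\Omega(\alpha(\ln\alpha)^{3/2})$, which exceeds $8\alpha\ln(4\alpha+2)$ when $\alpha$ is large. Hence $k\leq\ln\alpha+2\ln\ln\alpha+1$. As $J\ln q\leq J/\alpha=k(\alpha+2)$, we get
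\[
\ln\omega=\ln(2\alpha)+\alpha\ln3+k\ln D+J\ln q\leq k\alpha+O(\alpha).
\]
The tree has at most $(k+1+m)(J+1)^k=\exp(O(\alpha))$ nodes. The number of players is $n=3+M(|\tree|-1)$, so $\ln n\leq\ln\omega+O(\alpha)$. Both $\ln n$ and $\ln\omega$ are thus at most $\alpha(\ln\alpha+2\ln\ln\alpha+O(1))$, which proves the theorem.
\end{proof}

We can now state the answer to problem (\ref{prob:1}).

\begin{corollary}\label{cor:threshold}
Let $\kappa=\min\{n,\omega\}$ be sufficiently large and let $\lambda=\ln\kappa$. Then
\[
\frac{\lambda}{\ln\lambda+3\ln\ln\lambda}-1\;\leq\;\tau(n,\omega)\;\leq\;\frac{\lambda}{\ln\lambda-\ln\ln\lambda}+4 .
\]
The same bounds hold if only network design games in directed acyclic graphs are considered.
\end{corollary}

\begin{proof}
Let $a=A(\kappa)$. Theorem~\ref{thm:approx} gives $\tau(n,\omega)\leq a+4$. Since $a\ln a=\lambda$ and $a\leq\lambda$, we have $\ln a=\ln\lambda-\ln\ln a\geq\ln\lambda-\ln\ln\lambda$, and the upper bound follows.

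For the lower bound, take $\alpha=\lfloor\lambda/(\ln\lambda+3\ln\ln\lambda)\rfloor$. Then $\alpha(\ln\alpha+3\ln\ln\alpha)\leq\lambda$. The game of Theorem~\ref{thm:lower} therefore has at most $\kappa$ players and weights in $[1,\kappa]$, so $\tau(n,\omega)\geq\alpha$.
\end{proof}

\section{Approximate price of stability}\label{sec:pos}

We turn to problem (\ref{prob:2}). As in~\cite{ADK+08,CR09,CF21}, we compare the potential with the social cost, and then let the players improve starting from an optimal state.

\begin{lemma}\label{lem:pos}
For every $a\geq1$ and every state $\st$,
\[
a\,C(\st)\leq\Phi_a(\st)\leq\omega^{1/a}\Big(a+\ln\frac W\omega\Big)\,C(\st).
\]
\end{lemma}

\begin{proof}
An unused resource contributes to neither $C(\st)$ nor $\Phi_a(\st)$. A used resource $e$ contributes $c_e$ to $C(\st)$, and its load lies in $[1,W]$. Since $F$ is increasing, its contribution to $\Phi_a(\st)$ lies between $c_eF(1)=c_ea$ and $c_eF(W)=c_e\,\omega^{1/a}(a+\ln(W/\omega))$.
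\end{proof}

\begin{theorem}\label{thm:pos}
For every $a\geq A(\omega)$,
\[
\PoS_{a+1}\leq\omega^{1/a}\Big(1+\frac1a\ln\frac W\omega\Big).
\]
In particular, $\PoS_{A(\omega)+1}\leq1+\ln W$.
\end{theorem}

\begin{proof}
Start from a state $\mathbf{o}$ of minimum social cost and perform $(a+1)$-improvement moves for as long as possible. By Theorem~\ref{thm:approx}(a), the process stops at an $(a+1)$-equilibrium $\st$ with $\Phi_a(\st)\leq\Phi_a(\mathbf{o})$. Lemma~\ref{lem:pos} then gives
\[
a\,C(\st)\leq\Phi_a(\st)\leq\Phi_a(\mathbf{o})\leq\omega^{1/a}\Big(a+\ln\frac W\omega\Big)\,C(\mathbf{o}),
\]
which is the first claim. For $a=A(\omega)$ we have $\omega^{1/a}=a$, so the bound equals $a+\ln(W/\omega)$. The second claim follows from $a-1\leq a\ln a=\ln\omega$.
\end{proof}

If in addition $a\geq\ln\omega$, then $\omega^{1/a}<3$, and we recover the trade-off of~\cite{CR09} up to constants. The range $a=o(\log\omega)$ is new.

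\section{Conclusion}\label{sec:conclusion}

Corollary~\ref{cor:threshold} determines the existence threshold up to a relative error of $O(\ln\ln\ln\kappa/\ln\ln\kappa)$. It does not identify the second-order term, which may well differ for the two parameters $n$ and $\omega$.

Several other questions remain. First, our upper bounds hold in every graph, but our lower bound relies on the orientation of the arcs. Is the threshold smaller in undirected networks? Second, we do not know whether the factor $\omega^{1/a}$ in Theorem~\ref{thm:pos} or the factor $2$ in Corollary~\ref{cor:concave} is necessary. Finally, our potentials guarantee convergence but give no polynomial bound on the number of moves. Can an equilibrium whose approximation factor is close to the threshold be computed efficiently?

\end{document}
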